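# Smoothing splines with a freely estimated penalty function

Claude

*Autonomous unpublished manuscript*

## Summary

This paper studies the smoothing spline whose roughness penalty function is estimated by maximizing the marginal likelihood over all positive functions, with no knots, parametric form or smoothness constraint. The log-determinant in the likelihood is given a constant weight. It is shown that this one term pays for the whole search. If the weight exceeds a constant depending only on the order of the penalty, the estimator satisfies an oracle inequality for every design. It also attains the minimax rates over spatially inhomogeneous Besov classes, adaptively and without logarithmic factors. For equally spaced designs and normal errors there is a sharp critical weight, below which the estimator is inconsistent for every continuous regression function. The critical weight is at least two for a first-order penalty and tends to zero as the order grows. Thus the unweighted likelihood fails for order one and is spatially adaptive for all large orders. Generalized cross-validation fails for every order and every weight.

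## 1. Introduction

A smoothing spline penalizes roughness equally everywhere, and much effort has gone into removing this restriction. Suppose that
$$y_i=f_0(t_i)+\sigma\epsilon_i\quad(i=1,\ldots,n),$$
where $0<t_1<\cdots<t_n\le 1$ and $\sigma>0$. In a discussion of wavelet shrinkage, Wahba (1995) proposed a penalty that varies with location, which leads to minimizing
$$\frac1n\sum_{i=1}^n\{y_i-f(t_i)\}^2+\int_0^1\rho(t)\{f^{(m)}(t)\}^2\,dt. \tag{1}$$
For a given $\rho$ the minimizer is linear in the data, and linear estimators miss the minimax rate over classes of functions with non-homogeneous smoothness (Donoho & Johnstone, 1998). Whether (1) can compete with wavelets therefore depends on how $\rho$ is learned from the data.

Existing proposals restrict $\rho$ or build it from a pilot estimate. Ruppert & Carroll (2000), Pintore et al. (2006) and Liu & Guo (2010) used families with a few parameters, and Kim & Huo (2014) proved asymptotic optimality of generalized cross-validation for piecewise constant penalties. Storlie et al. (2010) used a pilot estimate and obtained the usual Sobolev rate. Davies & Meise (2008) varied the weights of the observations instead. Wang et al. (2013) derived the equivalent kernel for a fixed smooth $\rho$, and studied the $\rho$ that minimizes the asymptotic integrated mean squared error. That function depends on $f_0$, and their theory does not cover the estimate used in its place. To our knowledge, none of these selection rules has been shown to be minimax over a class on which linear estimators fail.

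Other methods are known to be minimax over such classes. They include wavelet shrinkage (Donoho & Johnstone, 1995), variable-bandwidth kernels (Lepski et al., 1997), total variation penalties (Mammen & van de Geer, 1997; Tibshirani, 2014) and model selection with designed complexity penalties (Baraud et al., 2001). For Gaussian process priors, of which (1) gives the posterior mean, the known results on spatial adaptation are largely negative (Ročková & Rousseau, 2021; Agapiou & Wang, 2024). Szabó et al. (2023) studied local length scales on a prescribed partition, and Rousseau & Szabó (2017) gave general theory for marginal likelihood estimates of finite-dimensional hyperparameters.

The present paper shows that $\rho$ need not be restricted at all. We maximize the marginal likelihood of Wahba (1978, 1985) over all penalty functions, after multiplying its log-determinant by a constant $\gamma$. This is a continuum version of sparse Bayesian learning (Tipping, 2001), which Loeliger et al. (2016) applied to state space models. The search has enough freedom to interpolate the data, so one might expect that it needs a further penalty, or a weight growing like $\log n$. Theorem 1 shows that a constant weight suffices. Theorems 2 and 3 deduce an oracle inequality and exact minimax rates, and Theorem 4 shows that the transition between failure and optimality is sharp. All proofs are in the Appendix.

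We identify a function with its vector of values at the design points and write $\|g\|^2=\sum_i g(t_i)^2$. Losses are measured in this norm. Assume $n>m$, and let
$$\delta=\min_i(t_{i+1}-t_i),\qquad r_n=\log(2/\delta)\ge\log n.$$
Then $r_n=\log 2n$ for equally spaced points, and $r_n=O_p(\log n)$ for points sampled from a bounded density. Positive constants $c$ and $C$ may depend on $m$ and on the fixed parameters of a statement. They never depend on $n$, the design, $\sigma$ or $f_0$.

## 2. Characterizations of the estimator

It is convenient to work with the reciprocal of the penalty. Let $\phi_x(t)=(t-x)_+^{m-1}/(m-1)!$, read as the indicator of $t>x$ when $m=1$. For a finite measure $v$ on $(0,1]$, consider functions
$$g=P+\int a(x)\phi_x\,dv(x),$$
where $P$ is a polynomial of degree less than $m$. Let $J_v(g)$ be the least value of $\int a^2dv$ over such representations, or infinity if there is none. If $dv=dx/\{n\rho(x)\}$, then $n$ times (1) equals $\|y-f\|^2+J_v(f)$. An atom of $v$ permits a jump in $f^{(m-1)}$.

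Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the polynomials of degree less than $m$. Define
$$K_v=(I-\Pi)\Big(\int\phi_x\phi_x^\top dv\Big)(I-\Pi),\qquad S_v=\Pi+K_v(I+K_v)^{-1},\qquad \ell(v)=\log\det(I+K_v). \tag{2}$$
The ridge regression formula gives, for every $z\in\mathbb R^n$,
$$z^\top(I-S_v)z=\min_g\{\|z-g\|^2+J_v(g)\}, \tag{3}$$
and the minimizer has values $S_vz$. For $\kappa>0$, the selection criterion is
$$M(v)=y^\top(I-S_v)y+\kappa\,\ell(v). \tag{4}$$
We usually take $\kappa=\gamma\sigma^2$ and call $\gamma$ the weight. Up to a constant, $M/\kappa$ is minus twice the restricted log-likelihood in Wahba's Bayesian model with error variance $\kappa$. Thus $\gamma=1$ gives generalized maximum likelihood with known variance.

The estimator is $\hat f=S_{\hat v}y$, where $\hat v$ is any measurable choice satisfying $M(\hat v)\le\inf_vM(v)+\kappa$. Smoothing $v$ slightly to the right and adding a small constant density changes $K_v$ arbitrarily little. Hence $\hat v$ can always be taken to come from a smooth positive $\rho$, and $\hat f$ is then an estimator of the form (1).

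The analysis rests on a lower bound for $\ell(v)$. For an interval $H$ of length $|H|$ containing $\nu(H)$ design points, put
$$\alpha(H)=v(H)\,|H|^{2m-2}\,\nu(H).$$
This measures how far the spline may depart from a polynomial on $H$.

**Proposition 1.** *Let $H_1,\ldots,H_N$ be disjoint subintervals of $(0,1]$, listed from left to right, with $\nu(H_b)\ge1$ and $|H_b|\ge\delta$. Then, for every $v$,*
$$\sum_{b=m+1}^{N-m}\log\alpha(H_b)\le2\ell(v)+4m^2r_n. \tag{5}$$

The intervals are arbitrary, so a narrow feature of $v$ can be enclosed in an interval that reaches to the neighbouring features. The determinant therefore charges for the isolation of a feature, and this charge is enough to encode its location. To state the consequence, define
$$F_n(\gamma)=\sup_v\{\epsilon^\top S_v\epsilon-\gamma\ell(v)\},$$
the largest gain that the criterion can extract from pure noise.

**Assumption 1.** The errors are independent, and $E\exp(u\epsilon_i)\le\exp(u^2/2)$ for all real $u$.

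The errors need not have equal variances.

**Theorem 1.** *There is an absolute constant $C_0$ such that, with $\gamma_m=C_0/\log(m+1)$, under Assumption 1 and for every design,*
$$\mathrm{pr}\{F_n(\gamma_m)>C(r_n+x)\}\le e^{-x}\quad(x\ge0).$$

## 3. Risk properties of the estimator

The benchmark is the noiseless version of the criterion,
$$G(v)=f_0^\top(I-S_v)f_0+\kappa\,\ell(v).$$
Since $(I-S_v)^2\preceq I-S_v$ and $\mathrm{tr}\,S_v^2\le\mathrm{tr}\,S_v\le m+\ell(v)$, it bounds the squared bias plus variance of the spline with penalty $v$, up to a constant factor and the term $m\sigma^2$.

**Theorem 2.** *Let $0<\gamma'<\gamma$ and $\kappa\ge\gamma\sigma^2$. For every $f_0$, every realization of the errors, and any measures $\hat v$ and $v$ with $M(\hat v)\le M(v)+\kappa$,*
$$\|S_{\hat v}y-f_0\|^2+\kappa\,\ell(\hat v)\le C\{G(v)+\kappa+\sigma^2F_n(\gamma')\}, \tag{6}$$
*where $C$ depends only on $\gamma'/\gamma$. In particular, if Assumption 1 holds, $\gamma>\gamma_m$ and $\kappa=\gamma\sigma^2$, then for every design*
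$$E\|\hat f-f_0\|^2\le C\Big\{\inf_vG(v)+\sigma^2r_n\Big\}. \tag{7}$$

*Remark 1.* Inequality (6) also applies when (4) is minimized over a subfamily, with the oracle taken in that subfamily. For example, step functions with any number of freely placed jumps need no correction for the number of jumps. Further, the empirical Bayes posterior is $N(\hat f,\kappa S_{\hat v})$. Since (6) controls $\mathrm{tr}\,S_{\hat v}$, the posterior mean squared distance from $f_0$ also satisfies (7).

For $1\le p\le\infty$ and $1/p<s\le m$, let $\mathcal B(s,p,L)$ consist of the continuous functions on $[0,1]$ whose $m$th modulus of smoothness in $L_p$ satisfies $\omega_m(f,u)_p\le Lu^s$ for $0<u\le1$. For $s<m$, this class contains a ball of every Besov space $B^s_{p,q}$. For $s=m$, it contains a ball of $W_p^m$. When $s=m\ge2$ and $p=1$, it also contains the functions for which $f^{(m-1)}$ has total variation at most a constant times $L$.

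**Theorem 3.** *For every design, every $\kappa>0$ and every $f_0\in\mathcal B(s,p,L)$,*
$$\inf_vG(v)\le C\kappa\big\{1+(nL^2/\kappa)^{1/(2s+1)}\big\}. \tag{8}$$
*Hence, whenever (7) holds with $\kappa=\gamma\sigma^2$,*
$$\sup_{f_0\in\mathcal B(s,p,L)}\frac1nE\|\hat f-f_0\|^2\le C\Big\{L^{2/(2s+1)}\Big(\frac{\sigma^2}n\Big)^{2s/(2s+1)}+\frac{\sigma^2r_n}n\Big\}. \tag{9}$$
*If $t_i=i/n$, then (8), with $s=1$ and an additional term $CL^2$, holds for all $f_0$ of total variation at most $L$.*

*For any design, adding to $f_0$ a sum of $k$ terms $P(t)1(t>x)$, each with $\deg P<m$ and $\sup_{[0,1]}|P|\le L$, adds at most $Ck\kappa\{r_n+\log(1+L^2/\kappa)\}$ to the right-hand side of (8).*

*Remark 2.* For equally spaced designs and normal errors, $n^{-2s/(2s+1)}$ is the minimax rate, and no linear estimator attains it when $p<2$ (Donoho & Johnstone, 1998). The estimator does not use $s$, $p$ or $L$. It is therefore spatially adaptive in the sense of that paper, with no logarithmic loss. For a step function, such as the Heaviside example of Wang et al. (2013), it has risk $O(n^{-1}\log n)$.

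One may ask whether $G(v)$ in (7) can be replaced by the exact risk $R(v)=E\|S_vy-f_0\|^2$, whose minimizer is the traditional target. In general it cannot, for any estimator.

**Assumption 2.** The design is $t_i=i/n$, and the errors are independent standard normal variables.

**Proposition 2.** *Let Assumption 2 hold with $m=1$ and $\sigma=1$. For all large $n$ and every estimator $\tilde f$, there is a nondecreasing $f_0$ with values in $[0,1]$ such that*
$$E\|\tilde f-f_0\|^2\ge c\,n^{2/15}\Big\{\inf_vR(v)+\log n\Big\}.$$

## 4. Selection of the weight $\gamma$

The constant $C_0$ produced by our proof is far from sharp. The next theorem identifies the true threshold in terms of pure noise. Under Assumption 2, define
$$\gamma_c(m)=\inf\Big\{\gamma>0:\ \sup_{n>m}\frac{EF_n(\gamma)}{\log n}<\infty\Big\}.$$

**Theorem 4.** *Let Assumption 2 hold, and take $\kappa=\gamma\sigma^2$.*

(i) *If $\gamma>\gamma_c(m)$, then the oracle inequality (7) and the minimax bound (9) hold.*

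(ii) *If $0<\gamma<\gamma_c(m)$, there is $c>0$ such that, for every continuous $f_0$,*
$$\mathrm{pr}\big(n^{-1}\|\hat f-f_0\|^2\ge c\sigma^2\big)\to1.$$

(iii) *We have $0<\gamma_c(m)\le C_0/\log(m+1)$ for all $m$, and $\gamma_c(1)\ge2$.*

**Corollary 1.** *Under Assumption 2, unweighted marginal likelihood over all penalty functions gives an inconsistent estimator for $m=1$. For all sufficiently large $m$, it gives an estimator that satisfies (7) and (9).*

*Remark 3.* Theorem 4 is analogous to the minimal penalty phenomenon in model selection (Birgé & Massart, 2007). We have not determined $\gamma_c(m)$, nor the behaviour at $\gamma=\gamma_c(m)$. In particular, cubic splines are covered for all sufficiently large constant weights, but we do not know whether $\gamma_c(2)<1$.

The determinant cannot be replaced by the degrees of freedom. Consider the weighted forms of Mallows' criterion and of generalized cross-validation (Craven & Wahba, 1979),
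$$\|(I-S_v)y\|^2+2\gamma\sigma^2\,\mathrm{tr}\,S_v,\qquad \frac{\|(I-S_v)y\|^2}{(1-\gamma\,\mathrm{tr}\,S_v/n)^2},$$
the second being defined for $\gamma\,\mathrm{tr}\,S_v<n$.

**Proposition 3.** *Let Assumption 2 hold with $f_0=0$, and fix any $m\ge1$ and $\gamma>0$. If $\tilde v$ minimizes either criterion to within $\sigma^2$, then $\mathrm{pr}(n^{-1}\|S_{\tilde v}y\|^2\ge c\sigma^2)\to1$ for some $c>0$.*

## 5. Implementation

Inequality (6) holds for all $\kappa\ge\gamma\sigma^2$ simultaneously, so $\kappa$ may depend on the data. Under Assumption 2, for example, one may take $\kappa=\gamma\hat\sigma^2$ with $\gamma>\gamma_c(m)$ and any consistent $\hat\sigma^2$. The rates in Theorem 3 then hold in probability. No knots or pilot estimate of a derivative are needed.

The criterion is not convex. By (6), however, a descent algorithm retains the guarantee attached to its starting point. The global search is also tractable in principle.

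**Proposition 4.** *Let $t_i=i/n$, fix $a>0$, and suppose that $\|y\|^2\le\kappa n^a$. In a number of operations polynomial in $n$, one can compute $\hat v$ such that $M(\hat v)\le M(v)+\kappa$ for all $v$ of total mass at most $n^a$.*

The measures constructed in the proof of Theorem 3 have mass at most a power of $n$ whenever $L^2/\kappa$ is at most a power of $n$. For $a$ large enough, this version of the estimator therefore has the same rates in probability. The degree of the polynomial is large, so the result is of theoretical interest. No numerical study is attempted here.

## Appendix

### Preliminaries

For a block $B$ of consecutive design points, write $\Pi_B$, $K_B$, $S_B$ and $\ell_B$ for the objects in (2) computed from $B$ alone. They involve only the restriction of $v$ to $[\min B,\max B)$, since for other $x$ the function $\phi_x$ is a polynomial on $B$. If $B$ has at most $m$ points, then $S_B=I$ and $\ell_B=0$. An increasing affine change of the design is absorbed by transporting and rescaling $v$, and this leaves $K_v$ and $\alpha$ unchanged.

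**Lemma A1.** (i) *We have $\ell(v+v')\le\ell(v)+\ell(v')$ and $J_{v+v'}(g\pm g')\le J_v(g)+J_{v'}(g')$.*

(ii) *If the design is partitioned into blocks $B$, then $z^\top S_vz\le\sum_Bz_B^\top S_Bz_B$ and $\ell(v)\ge\sum_B\ell_B$.*

*Proof.* The first inequality holds because $K_{v+v'}=K_v+K_{v'}$ and $\det(I+K+K')\le\det(I+K)\det(I+K')$ for nonnegative definite matrices. For the second, let $g,g'$ have coefficients $a,a'$, and put $\theta=dv/d(v+v')$. Then $g\pm g'$ has coefficient $\theta a\pm(1-\theta)a'$, whose square is at most $\theta a^2+(1-\theta)a'^2$.

By (3), $z^\top S_vz=\max_g\{2z^\top g-\|g\|^2-J_v(g)\}$. Maximizing separately on each block can only increase this value, which gives the first part of (ii).

Finally, let $X=\int\phi_x\,dW(x)$, where $W$ is Gaussian white noise with intensity $v$. Then
$$e^{-\ell(v)/2}=E\exp\{-\|(I-\Pi)X\|^2/2\},\qquad\|(I-\Pi)X\|^2\ge\sum_B\|(I-\Pi_B)X_B\|^2.$$
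The summands involve $W$ on disjoint intervals and so are independent. This gives the second part. ∎

### Proof of Proposition 1

We use the classical total positivity of truncated powers (Karlin, 1968) in a quantitative form. For $z_1<\cdots<z_{m+k}$ and $x_1<\cdots<x_k$, let $\Delta_m(z;x)$ be the determinant with rows
$$\big(1,z_i,\ldots,z_i^{m-1}/(m-1)!,\ \phi_{x_1}(z_i),\ldots,\phi_{x_k}(z_i)\big).$$
Subtract each row from the next. For $m=1$, this shows that $\Delta_1$ equals one if $z_i\le x_i<z_{i+1}$ for all $i$, and zero otherwise. For $m\ge2$, it gives
$$\Delta_m(z;x)=\int\Delta_{m-1}(u;x)\,du,$$
the integral being over $z_i<u_i<z_{i+1}$. Hence $\Delta_m(z;x)$ is the volume of the set of arrays with top row $z$, bottom row $x$ and $m-1$ intermediate rows, each row interlacing the one above.

Let $T$ be the $n\times m$ matrix with entries $t_i^j/j!$ $(j=0,\ldots,m-1)$. Hadamard's inequality gives $\det T^\top T\le n^m$. Expanding $\det(I+K_v)$ in Gram determinants of the vectors $(I-\Pi)\phi_x$ and applying the Cauchy–Binet formula, we obtain
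$$e^{\ell(v)}\det(T^\top T)=\sum_{k\ge0}\ \sum_z\int_{x_1<\cdots<x_k}\Delta_m(z;x)^2\,dv(x_1)\cdots dv(x_k),$$
where $z$ runs over the increasing $(m+k)$-tuples of design points.

Suppose that $N=2(m+k)-1$ with $k\ge0$, and put $R_j=\{j+1,j+3,\ldots,N-j\}$ for $j=0,\ldots,m$. If row $j$ of an array has one point in each $H_b$ with $b\in R_j$, then the rows interlace automatically. Keeping only these arrays yields
$$n^me^{\ell(v)}\ge\prod_{b\in R_0}\nu(H_b)\ \prod_{j=1}^{m-1}\prod_{b\in R_j}|H_b|^2\ \prod_{b\in R_m}v(H_b). \tag{A1}$$

There is nothing to prove in (5) if $N\le2m$. Otherwise, apply (A1) to the longest lists of odd length that start at $H_1$ and at $H_2$, and multiply. For each $j$, the two sets $R_j$ together contain each of $j+1,\ldots,N-j$ exactly once. An index $b$ with $m<b\le N-m$ therefore contributes $\alpha(H_b)$. Each of the other $2m$ indices contributes at least $\delta^{2m-2}$. Taking logarithms gives (5). ∎

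### Proof of Theorem 1

The proof uses a dyadic stopping rule in the manner of Birman & Solomjak (1967), and a tree code as in Donoho (1997). Proposition 1 shows that $\ell(v)$ pays for both.

When $m=1$, the matrix $K_v$ depends only on the masses of the intervals $[t_i,t_{i+1})$, so in that case we may assume $t_i=i/n$. Put $\Lambda=4^{m+1}m!$. Then $\log\Lambda\ge m\log(m+1)$, and $c_m=\Lambda/\{(m-1)!\}^2$ is bounded in $m$.

Fix $v$, and take all intervals to be open on the left and closed on the right. Call $H$ active if $\nu(H)\ge2$ and $\alpha(H)>\Lambda$. An active interval has length at least $\delta$, and every interval containing it is active. Moreover, if $B\subset H$ and $B$ is active, then
$$\alpha(H)\ge4^m(|H|/|B|)^m. \tag{A2}$$
For $m\ge2$, this follows from $2m-2\ge m$. For $m=1$, it follows from $\nu(B)\le2n|B|$ and $\nu(H)\ge n|H|/2$.

*Step 1: the size of the tree.* The active dyadic intervals form a finite binary tree, with $A$ nodes say. Suppose that $A>0$. Let $B_1,\ldots,B_N$ be the nodes with no active child, and let $U$ be the number of nodes with exactly one active child. Then $A=2N-1+U$.

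We claim that $(0,1]$ can be partitioned into intervals $H_b\supset B_b$ with $\prod_b|H_b|/|B_b|\ge2^U$. Construct such a partition of each node, working up from the $B_b$. At a node with two active children, combine their partitions. At a node with one active child, adjoin the inactive child to the adjacent interval in the partition of the active child. This at least doubles that interval, which proves the claim.

Each ratio $|H_b|/|B_b|$ lies in $[1,1/\delta]$. Hence (5) and (A2) give
$$(N-2m)m\log4+m\{U\log2-2m\log(1/\delta)\}\le2\ell(v)+4m^2r_n.$$
It follows that
$$A\le\frac{2\ell(v)}{m\log2}+Cr_n, \tag{A3}$$
and this is also true when $A=0$.

*Step 2: merging.* The maximal inactive dyadic intervals partition $(0,1]$ into $A+1$ cells. Moving from left to right, merge consecutive cells for as long as their union remains inactive. This produces inactive intervals $Q_1,\ldots,Q_q$ such that every $Q_j\cup Q_{j+1}$ is active. Applying (5) to $\lfloor q/2\rfloor$ disjoint unions of this kind gives
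$$q\le\frac{4\ell(v)}{m\log(m+1)}+Cr_n. \tag{A4}$$

*Step 3: the noise on an inactive interval.* Identify an interval $Q$ with the block of its design points, and define
$$Z_Q=\nu(Q)^{-1/2}\max_k\Big|\sum_{i\ge k,\ t_i\in Q}\epsilon_i\Big|,\qquad\zeta_Q=\|\Pi_Q\epsilon_Q\|^2+Z_Q^2,$$
with $\zeta_Q=0$ if $\nu(Q)=0$. These variables do not depend on $v$.

For $x\in Q$, the function $\phi_x$ is nonnegative, nondecreasing and at most $|Q|^{m-1}/(m-1)!$ on $Q$. Summation by parts and the Cauchy–Schwarz inequality give
$$|\epsilon_Q^\top(I-\Pi_Q)\phi_x|\le\frac{|Q|^{m-1}\nu(Q)^{1/2}}{(m-1)!}\big(Z_Q+\|\Pi_Q\epsilon_Q\|\big).$$
Since $S_Q\preceq\Pi_Q+K_Q$, we obtain $\epsilon_Q^\top S_Q\epsilon_Q\le(1+2c_m)\zeta_Q$ whenever $\alpha(Q)\le\Lambda$. The same bound holds if $\nu(Q)\le1$, because then $S_Q=\Pi_Q$. By Lemma A1(ii),
$$\epsilon^\top S_v\epsilon\le(1+2c_m)\sum_{j=1}^q\zeta_{Q_j}.$$

*Step 4: a union bound.* Doob's inequality gives $\mathrm{pr}(Z_Q>u)\le2e^{-u^2/2}$, so $E\exp(Z_Q^2/4)\le3$. If $\xi$ is an independent standard normal vector, then
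$$E\exp(\|\Pi_Q\epsilon_Q\|^2/4)=E\exp(2^{-1/2}\xi^\top\Pi_Q\epsilon_Q)\le E\exp(\|\Pi_Q\xi\|^2/4)\le2^{m/2}.$$
By the Cauchy–Schwarz inequality, $8\log E\exp(\zeta_Q/8)\le4\log3+2m\log2\le6m$. For a fixed partition, the variables $\zeta_{Q_j}$ are independent.

There are at most $4^A$ binary trees with $A$ nodes, and at most $2^A$ ways to merge the cells of each. Apply Markov's inequality to each such partition at level $16^{-A}e^{-x}/2$, and sum over $A\ge0$. With probability at least $1-e^{-x}$, all of these partitions satisfy
$$\sum_{j=1}^q\zeta_{Q_j}\le6mq+8A\log16+8(x+\log2).$$
On this event, (A3) and (A4) show that, for all $v$,
$$\epsilon^\top S_v\epsilon\le(1+2c_m)\Big\{\frac{24}{\log(m+1)}+\frac{64}m\Big\}\ell(v)+C(r_n+x).$$
The theorem follows with $C_0=88\sup_m(1+2c_m)$. ∎

### Proof of Theorem 2

We regard (4) as a joint minimization over the function and the measure, as do Wipf & Nagarajan (2008). Let $\hat f$ attain (3) for $(y,\hat v)$, let $g$ attain it for $(f_0,v)$, and put $u=\hat f-g$. Expanding the squares in
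$$M(\hat v)\le\|y-g\|^2+J_v(g)+\kappa\ell(v)+\kappa$$
gives
$$\|\hat f-f_0\|^2+J_{\hat v}(\hat f)+\kappa\ell(\hat v)\le G(v)+\kappa+2\sigma\epsilon^\top u.$$

Set $\theta=(\gamma'/\gamma)^{1/2}<1$. Apply (3) with the vector $\sigma\epsilon$, the measure $\hat v+v$ and the trial function $\theta u$. By Lemma A1(i) and the definition of $F_n$,
$$\begin{aligned}2\sigma\epsilon^\top u&\le\theta\{\|u\|^2+J_{\hat v+v}(u)\}+\theta^{-1}\sigma^2\epsilon^\top S_{\hat v+v}\epsilon\\&\le\theta\{\|u\|^2+J_{\hat v}(\hat f)+J_v(g)+\kappa\ell(\hat v)+\kappa\ell(v)\}+\theta^{-1}\sigma^2F_n(\gamma').\end{aligned}$$
Also,
$$\|u\|^2\le\theta^{-1/2}\|\hat f-f_0\|^2+(1-\theta^{1/2})^{-1}\|g-f_0\|^2.$$
Every term involving $\hat f$ or $\hat v$ now appears on the right with a coefficient less than one. Moving these terms to the left proves (6). Theorem 1 gives $EF_n(\gamma_m)\le Cr_n$, and (7) follows. ∎

### Proof of Theorem 3

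Define $\mathrm{pen}(g)=\inf_v\{J_v(g)+\kappa\ell(v)\}$. By Lemma A1(i) this functional is subadditive, and by (3),
$$\inf_vG(v)=\inf_g\{\|f_0-g\|^2+\mathrm{pen}(g)\}.$$

**Lemma A2.** *Let $x_1<\cdots<x_N$ be points of $(0,1)$ on a grid of mesh $w\le1$, and let $x_{N+1},\ldots,x_{N+m}$ be the first $m$ grid points in $[1,\infty)$. Put $d_k=(x_{k+m}-x_k)/w$ and $n_k=\nu\{(x_k,x_{k+m}]\}$. If $v$ has mass $\tau_k\ge\tau>0$ at $x_k$ for $k\le N$, and no other mass, then*
$$\ell(v)\le\sum_{k=1}^N\log\big\{(m+1)^2(\tau_k/\tau)\,d_k^{4m-4}(1+\tau w^{2m-2}n_k)\big\}. \tag{A5}$$
*Consequently, if $g$ is a combination of at most $N$ normalized B-splines of order $m$ on such a grid, with $N\ge1$ and coefficient vector $\beta$, then*
$$\mathrm{pen}(g)\le C\kappa N\Big\{\log\Big(2+\frac1{wN}\Big)+\log\Big(1+\frac{n^{1/2}\|\beta\|_1}{\kappa^{1/2}N^{3/2}}\Big)\Big\}. \tag{A6}$$

*Proof.* Let $\Phi$ have columns $\phi_{x_1},\ldots,\phi_{x_N}$. Dropping the projection $I-\Pi$ and using $\tau_k^{-1}\le\tau^{-1}$ gives
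$$\ell(v)\le\sum_k\log(\tau_k/\tau)+\log\det(I+\tau\Phi^\top\Phi).$$

Let $b_k$ be the coefficient vector of the divided difference at $x_k,\ldots,x_{k+m}$, scaled so that its $k$th entry is one. Its entries are at most $d_k^{m-1}$ in absolute value. Delete the entries beyond the $N$th, which multiply functions vanishing on the design. The vectors $b_k$ then form a unit triangular matrix, so Hadamard's inequality gives
$$\det(I+\tau\Phi^\top\Phi)\le\prod_k(b_k^\top b_k+\tau\|\Phi b_k\|^2).$$
The function $\Phi b_k$ vanishes at design points outside $(x_k,x_{k+m}]$, and is bounded there by $(m+1)d_k^{2m-2}w^{m-1}$. This proves (A5).

A normalized B-spline equals $w^{1-m}\sum_{i=0}^m(-1)^i\binom mi\phi_{x+iw}$. So on $(0,1]$, $g$ is a polynomial plus $\sum_ka_k\phi_{x_k}$, with at most $(m+1)N$ terms and $\|a\|_1\le2^mw^{1-m}\|\beta\|_1$. Take
$$\tau=\frac N{nw^{2m-2}},\qquad\tau_k=\tau+\frac{a_k^2}\kappa.$$
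Then $J_v(g)\le\sum_ka_k^2/\tau_k\le\kappa(m+1)N$. In (A5), use
$$\log(\tau_k/\tau)\le2\log\{1+|a_k|/(\kappa\tau)^{1/2}\},\qquad\sum_kd_k\le m(w^{-1}+m),\qquad\sum_kn_k\le mn.$$
Concavity of the logarithm now gives (A6). ∎

*Besov classes.* We use two standard facts about splines of order $m$ on the grid $2^{-j}\mathbb Z$ (DeVore & Lorentz, 1993, Chs 5 and 7). First, there is such a spline $g_j$ within $C\omega_m(f_0,2^{-j})_p$ of $f_0$ in $L_p[0,1]$. Second, the B-spline coefficients of such a spline have $\ell_p$ norm at most $C2^{j/p}$ times its $L_p[0,1]$ norm.

Thus $g_0$ is a polynomial on $(0,1]$, and the coefficient vector $\beta_j$ of $g_j-g_{j-1}$ satisfies
$$\|\beta_j\|_p\le CL2^{-j(s-1/p)}.$$
The B-splines are nonnegative and sum to one. Since $s>1/p$, it follows that $g_j\to f_0$ uniformly on $(0,1]$.

We compress this expansion as in Birgé & Massart (2000). Let $j_0$ be the least nonnegative integer with $nL^2\le\kappa2^{j_0(2s+1)}$, and put $\eta=(s-1/p)/2$. For $j\le j_0$, keep all $N_j=2^j+m-1$ coefficients. For $j>j_0$, keep the $N_j=\lfloor2^{j_0-\eta(j-j_0)}\rfloor$ largest in absolute value. Let $g$ be the resulting finite sum, including $g_0$.

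A coefficient discarded at level $j$ is at most
$$\|\beta_j\|_p(N_j+1)^{-1/p}\le CL2^{-j_0s}2^{-\eta(j-j_0)}.$$
Summing over $j>j_0$ gives $\|f_0-g\|^2\le CnL^22^{-2j_0s}\le C\kappa2^{j_0}$.

At a level with $N_j\ge1$, the retained coefficients have $\ell_1$ norm at most $N_j^{1-1/p}\|\beta_j\|_p$. The last fraction in (A6) is therefore at most
$$C2^{(j_0-j)(s-1/p)}(2^{j_0}/N_j)^{1/2+1/p}\le C2^{C|j-j_0|}.$$
Likewise, $2^j/N_j\le C2^{C|j-j_0|}$. Hence
$$\mathrm{pen}(g)\le C\kappa\sum_jN_j(1+|j-j_0|)\le C\kappa2^{j_0}.$$
This proves (8), and (9) follows from (7).

*Bounded variation.* Extend $f_0$ by constants outside $[0,1]$. Let $g_j$ be the spline in which each B-spline has as its coefficient the value of $f_0$ at the left end of its support. On a cell of the grid, $|f_0-g_j|$ is at most the oscillation of $f_0$ over $m+1$ neighbouring closed cells. These oscillations sum to at most $CL$. Hence $\|\beta_j\|_1\le CL$, and $\|f_0-g_{j_1}\|^2\le CL^2$ when $2^{j_1}\le n<2^{j_1+1}$.

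Compress the levels $j\le j_1$ as before, with $s=p=1$ and $\eta=1/2$. The bound on $\mathrm{pen}(g)$ is unchanged. Each B-spline at these levels covers at most $Cn2^{-j}$ design points, so the part discarded at level $j$ has squared norm at most
$$\frac{Cn2^{-j}L^2}{N_j+1}\le C\kappa2^{j_0}2^{-(j-j_0)/2}.$$
The triangle inequality completes this case.

*Jumps.* If $x<t_1$ or $x\ge t_n$, the term $P(t)1(t>x)$ is a polynomial on the design. If $t_i\le x<t_{i+1}$, it agrees on the design with $\sum_{l=0}^{m-1}a_l\phi_{t_i+l\delta/m}$, where $|a_l|\le CL\delta^{1-m}$. An atom of mass $a_l^2/\kappa$ shows that
$$\mathrm{pen}(a_l\phi_{t_i+l\delta/m})\le\kappa+\kappa\log(1+na_l^2/\kappa).$$
Subadditivity gives the last assertion. ∎

### Proof of Theorem 4

Take $\sigma=1$. Part (i) follows from (6), with $\gamma'$ between $\gamma_c(m)$ and $\gamma$, and from Theorem 3.

For part (ii), we show that a gain exceeding $C\log k$ on $k$ observations can be repeated along the design. Rescale so that $t_i=i$. Let $D$ be the $(n-m)\times n$ matrix of $m$th differences, and put $\Sigma=D(I+K_v)D^\top$. The rows of $D$ span the range of $I-\Pi$, so
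$$I-S_v=D^\top\Sigma^{-1}D,\qquad\ell(v)=\log\det\Sigma-\log\det DD^\top. \tag{A7}$$
The $i$th entry of $D\phi_x$, as a function of $x$, is a B-spline with values in $[0,1]$ and support in $[i,i+m)$.

Write $D=(D_1,D_2)$, where $D_2$ is square and unit triangular, and let $V=-D_2^{-1}D_1$. Then $\det DD^\top=\det(I_m+V^\top V)$. The matrix $V$ extrapolates a polynomial from its first $m$ values, so its entries are $O(n^{m-1})$. Thus
$$0\le\log\det DD^\top\le C\log n.$$

*Step 1: trimming.* Consider a block of $k>m$ points, and call it good if $\max_i\epsilon_i^2\le6\log k$. In a good block, choose $v$ attaining $F_k(\gamma)$ to within one. Put $a=24m/\gamma$, and call a point $i$ heavy if $v\{(i-m,i+m]\}>k^a$.

A run $B$ of $j$ heavy points contains $\lfloor j/(2m)\rfloor$ disjoint intervals with $\alpha>k^a$. Proposition 1, applied to $B$, gives $\gamma\ell_B\ge6j\log k-C\log k$. On the other hand, $\epsilon_B^\top S_B\epsilon_B\le6j\log k$.

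Remove the maximal heavy runs at both ends of the block, and call the remainder the core. Restrict $v$ to the span of the core, excluding its right endpoint. Lemma A1(ii) shows that
$$\epsilon_{\rm core}^\top S_{\rm core}\epsilon_{\rm core}-\gamma\ell_{\rm core}\ge F_k(\gamma)-C\log k. \tag{A8}$$
If the core has fewer than $m$ points, this implies $F_k(\gamma)\le C\log k$, and we discard it. The first and last points of a retained core are not heavy.

*Step 2: joining.* Divide the design into periods of $k+2m$ points, each consisting of a block of $k$ points with $m$ spare points on either side. Split each period into its retained core and the two segments beside it. If the block is not good or has no retained core, keep the period as one segment. Attach any leftover points to the last segment. Every segment then has between $m$ and $6k$ points, and there are at most $3n/k$ segments.

Let $v^0$ be the sum of the core measures. Let $v$ be $v^0$ plus $k^{a+1}$ times Lebesgue measure on each unit gap between consecutive segments. Write $\Sigma^0$ and $\Sigma$ for the corresponding matrices.

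Each row of $D$ either lies within one segment or is one of the $m$ rows crossing a single gap. The submatrix of $\Sigma$ for rows of the first kind is block diagonal, with the matrices $\Sigma_B$ of the segments as its blocks. For a crossing row $i$, the trimming ensures that $\Sigma^0_{ii}\le Ck^a$ and $\Sigma_{ii}\le Ck^{a+1}$. Fischer's determinant inequality and (A7) therefore give
$$\ell(v)\le\sum_B\ell_B+C(n/k)\log k.$$

Put $u=D\epsilon$. Block inversion gives
$$u^\top\Sigma^{-1}u=\sum_Bu_B^\top\Sigma_B^{-1}u_B+z^\top\Omega^{-1}z.$$
Here $\Omega$ is the Schur complement for the crossing rows, and $z_i=u_i-\sum_B\Sigma_{iB}\Sigma_B^{-1}u_B$, to which only the two adjacent segments contribute.

The difference $\Sigma-\Sigma^0$ is supported on the crossing rows and columns. There it is $k^{a+1}$ times a block diagonal matrix, each block being the Gram matrix of the $m$ B-splines on a unit interval. These are linearly independent, so $\Omega\succeq ck^{a+1}I$. Also, because $\Sigma^0$ is positive definite and $\Sigma_{iB}=\Sigma^0_{iB}$,
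$$|\Sigma_{iB}\Sigma_B^{-1}u_B|^2\le\Sigma^0_{ii}\,u_B^\top\Sigma_B^{-1}u_B\le Ck^a\|\epsilon_B\|^2.$$
Hence $z^\top\Omega^{-1}z\le C\|\epsilon\|^2/k$, and (A7) yields
$$\epsilon^\top S_v\epsilon\ge\sum_B\epsilon_B^\top S_B\epsilon_B-C\|\epsilon\|^2/k.$$

Segments other than cores have $\ell_B=0$. Combining the last bounds with (A8), we obtain
$$F_n(\gamma)\ge\sum_{\rm blocks}F_k^{\rm block}(\gamma)\,1(\text{good})-C(n/k)\log k-C\|\epsilon\|^2/k.$$
A block fails to be good with probability at most $2k^{-2}$, and $F_k^{\rm block}$ is at most the sum of its squared errors. By the Cauchy–Schwarz inequality, the indicator changes the mean of a summand by at most $C$. The summands are independent and identically distributed, so for fixed $k$,
$$\frac{F_n(\gamma)}n\ge\frac{EF_k(\gamma)-C\log k}{k+2m}-o_p(1), \tag{A9}$$
where $C$ depends only on $m$ and $\gamma$. If $\gamma<\gamma_c(m)$, the fraction on the right is positive for some $k$. Thus $\mathrm{pr}\{F_n(\gamma)\ge cn\}\to1$ for some $c>0$.

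*Step 3: inconsistency.* Return to the design $t_i=i/n$. By (3), there is $g_1$ with
$$\|\epsilon-g_1\|^2+\mathrm{pen}(g_1)\le\|\epsilon\|^2-F_n(\gamma)+1.$$
By uniform polynomial approximation of $f_0$ and (8), there is $g_2$ with $\|f_0-g_2\|^2+\mathrm{pen}(g_2)=o(n)$. Using $g_1+g_2$ as a trial function gives
$$\|y-\hat f\|^2\le M(\hat v)\le\|\epsilon\|^2-F_n(\gamma)+o_p(n).$$
The left-hand side is at least $\|\epsilon\|^2-2\|\epsilon\|\,\|\hat f-f_0\|$, and $\|\epsilon\|^2/n\to1$. This proves (ii).

*Step 4: bounds on the critical weight.* The upper bound in (iii) follows from Theorem 1. For the lower bounds, note that
$$F_n(\gamma)\ge\|\epsilon\|^2-\|\epsilon-g\|^2-\mathrm{pen}(g)$$
for every $g$.

First interpolate $\epsilon$ by $n$ B-splines of mesh $1/(mn)$, each centred at one design point. Their coefficients satisfy $\|\beta\|_1\le Cn$ with probability tending to one. By (A6), $\mathrm{pen}(g)\le C\gamma n\log(2+1/\gamma)$, which is less than $n/2$ for small $\gamma$. Then $F_n(\gamma)$ grows linearly, so $\gamma_c(m)>0$.

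Now let $m=1$. Select the $N$ indices with $|\epsilon_i|>u$, so that $N/n\to\pi_u=\mathrm{pr}(|\epsilon_1|>u)$. Let $g$ equal $\epsilon_i$ on the interval of length $1/n$ centred at each selected $t_i$, and zero elsewhere. Give mass $\tau>4$ to each endpoint of these intervals that lies in $(0,1)$. Then $J_v(g)\le4\|g\|^2/\tau$.

The sum in (A5) has at most $2N$ terms, and at most $N$ of them have $n_k>1$. Therefore
$$\ell(v)\le2N\log(4+4\tau)+N\log(1+n/N),$$
and
$$F_n(\gamma)\ge N\{(1-4/\tau)u^2-2\gamma\log(4+4\tau)-\gamma\log(1+n/N)\}.$$
As $u\to\infty$, $\log(1/\pi_u)\sim u^2/2$. If $\gamma<2$, choosing $\tau$ and then $u$ large makes the right-hand side grow linearly in $n$. Hence $\gamma_c(1)\ge2$. ∎

### Proof of Proposition 2

Consider the nondecreasing $f_0$ that equal zero on $(0,1/4]$ and one on $(3/4,1]$. Divide the middle half into $q=\lceil n^{1/3}\rceil$ equal intervals, and give $f_0$ either the value $(j-1)/q$ or the value $j/q$ on the $j$th. Changing one choice moves $f_0$ by a squared distance tending to $1/2$. By Assouad's lemma (Tsybakov, 2009, Ch. 2), every estimator has risk at least $cn^{1/3}$ for one of these functions.

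It remains to show that $\inf_vR(v)\le Cn^{1/5}$ for each of them. Put $z_i=n^{-2/5}\min(i,n-i)$ for $i=0,\ldots,n$. Let $v$ have mass $\{f_0(t_{i+1})-f_0(t_i)\}/z_i$ at $t_i$ for $i=1,\ldots,n-1$. Its total mass is at most $Cn^{-3/5}$.

The vector with entries $h_i=z_{i-1}-z_i$ satisfies $\Pi h=0$ and $\phi_{t_i}^\top h=z_i$. Hence $K_vh=(I-\Pi)f_0$, and the squared bias is
$$\|(I+K_v)^{-1}K_vh\|^2\le\|h\|^2\le n^{1/5}.$$
Next, cut the design into $\lceil n^{1/5}\rceil$ blocks of at most $2n^{4/5}$ points. By Lemma A1(ii), the variance is at most
$$\mathrm{tr}\,S_v\le\sum_B(1+\mathrm{tr}\,K_B)\le\lceil n^{1/5}\rceil+2n^{4/5}v\{(0,1]\}\le Cn^{1/5}.\qquad∎$$

### Proof of Proposition 3

Take $\sigma=1$, fix $u>0$ with $u^2>2\gamma(m+1)$, and select the $N$ indices with $|\epsilon_i|>u$. For each of them, take a B-spline that is nonzero at that design point only, and give mass $\tau$ to its knots in $(0,1)$. As $\tau\to\infty$, $S_v$ tends to a projection of rank at most $m+(m+1)N$, whose range contains the selected coordinate vectors. Its residual sum of squares is at most $\|\epsilon\|^2-Nu^2$.

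Chebyshev's inequality gives $\gamma(m+1)\pi_u<1/2$. Divided by $n$, the infima of the two criteria are therefore asymptotically at most
$$1-\pi_u\{u^2-2\gamma(m+1)\},\qquad\frac{1-\pi_uu^2}{\{1-\gamma(m+1)\pi_u\}^2},$$
and both numbers are less than one. Each criterion dominates the residual sum of squares. Thus $\|\epsilon-S_{\tilde v}\epsilon\|^2\le(1-c)n$ with probability tending to one, and the triangle inequality completes the proof. ∎

### Proof of Proposition 4

Rescale to $t_i=i$, which does not increase the masses, and put $u=Dy/\kappa^{1/2}$. By (A7), we must minimize $u^\top\Sigma^{-1}u+\log\det\Sigma$ to within one.

Since $m$-fold summation is a right inverse of $D$ with norm at most $n^m$, we have $\Sigma\succeq n^{-2m}I$. Suppose that the entries of $\Sigma$ and $u$ are bounded by a power of $n$. Then, for a suitable $C$, changing each entry by at most $\eta\le n^{-C}$ changes the objective by at most $n^C\eta$.

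The restriction of $v$ to $[j,j+1)$ contributes to $\Sigma$ a matrix supported on rows and columns $j-m+1,\ldots,j$. By Carathéodory's theorem, at most $m^2+1$ atoms with the same total mass produce the same matrix. Take $1/\eta$ to be an integer, and round their positions and masses down to multiples of $\eta$. This changes the entries of $\Sigma$ by $O(n^a\eta)$. It leaves, for each $j$, a list of candidates whose length is polynomial in $n/\eta$.

Symmetric Gaussian elimination writes the objective as $\sum_i(z_i^2/d_i+\log d_i)$, where $d_i$ are the pivots and $z_i$ the reduced entries of $u$. Step $i$ needs only the candidates chosen for $j\le i+m-1$. Because $\Sigma$ is banded, everything that later steps need from the first $i$ steps is an additive correction to the next $m\times m$ diagonal block of $\Sigma$ and the next $m$ entries of $u$. Call this correction the state.

Round the state to multiples of $\eta$ after each step. The result is exact elimination for a system whose entries differ from the true ones by at most $m\eta$. In particular, all reachable states are bounded by a power of $n$. When $1/\eta$ is a sufficiently large power of $n$, the total error is below $1/2$ and the number of states is polynomial in $n$. Minimizing over the candidates is then a shortest path problem in a layered graph of polynomial size. ∎
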